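\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LZ}{\mathcal Z}
\newcommand{\LR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\LU}{\mathcal U}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Pn}{\mathsf P_n}
\newcommand{\hk}{\mathrm{hk}}
\newcommand{\dv}{\operatorname{div}}

\title{Positive solutions to the radial BPZ system for all $\kappa>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Wu proved that the radial BPZ system in $n$ variables has a solution space of dimension $2^n$. They found a basis of positive solutions when $\kappa\le4$ and the spectral parameter $\lambda$ is above a threshold. For every $\kappa>0$, we determine exactly when such a basis exists. For $\kappa\le8$ their range of $\lambda$ is optimal. For $\kappa>8$ the optimal range depends on $\kappa$ and $n$, and for even $n$ it is a half-line from which finitely many points may have to be removed.

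We also find all parameters $(\lambda,\nu)$ of locally commuting $n$-radial $\mathrm{SLE}_\kappa$. For $\kappa>8$ and even $n$, the dimension of the cone of rotation-invariant positive solutions drops in steps as $\lambda$ decreases. Apart from finitely many values of $\lambda$, it counts link patterns of bounded depth.
\end{abstract}

\section{Introduction}

Several Schramm--Loewner evolutions can be grown in one domain only if the order of growth does not matter. Dub\'edat~\cite{Dub07} showed that this requirement forces the drifts to be logarithmic derivatives of a partition function that solves the Belavin--Polyakov--Zamolodchikov (BPZ) equations. A partition function must be positive. The classification of commuting SLEs is therefore a question about the cone of positive solutions.

In the chordal setting, Flores and Kleban~\cite{FK} found the dimension of the M\"obius-covariant solution space for $\kappa<8$ under a growth bound. Positive bases are known in that range, see~\cite{FLPW} and the references there. Chen, Huang and Wu~\cite{CHW} recently removed the growth bound and classified the subspaces selected by the Ward identities.

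In the radial setting, Krusell, Wang and Wu~\cite{KWW} classified interchangeable commuting pairs for $\kappa<8$. Feng and Wu~\cite{FW} built positive solutions for $\kappa\le6$ from the conformal radius. Zhang~\cite{Zha} built Coulomb gas solutions and conjectured their relation to pure partition functions. Huang and Wu~\cite{HW} computed the dimensions of all the linear solution spaces for every $\kappa>0$, and constructed positive bases for $\kappa\le4$.

This article treats positivity for every $\kappa>0$. Theorem~\ref{thm:basis} gives the exact range in which a positive basis exists. Theorem~\ref{thm:cone} describes the positive solutions that also satisfy the Ward identity. The new phenomena occur for $\kappa>8$, where the two exponents at a collision of neighbouring points change order.

\subsection{Radial BPZ system}

Fix $\kappa>0$, $\lambda\in\R$ and $n\ge2$. On $\mathcal X_n=\{\theta_1<\dots<\theta_n<\theta_1+2\pi\}$, consider the system
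\begin{equation}\label{eq:BPZ}
\frac\kappa2\partial_j^2\LZ+\sum_{\ell\ne j}\Big(\cot\Big(\frac{\theta_\ell-\theta_j}2\Big)\partial_\ell\LZ-\frac{(6-\kappa)/\kappa}{4\sin^2(\frac{\theta_\ell-\theta_j}2)}\LZ\Big)=\frac\lambda\kappa\LZ,\qquad 1\le j\le n.
\end{equation}
Let $\mathsf S_n^{(\lambda)}$ be its space of real $C^2$ solutions. By~\cite[Theorem~1.1]{HW}, this space has dimension $2^n$. By the same theorem, it has a basis of positive solutions if $\kappa\le4$ and either $n$ is odd and $\lambda>0$, or $n$ is even and $\lambda>-3/2$.

Set $\Pn=\{p\in\{1,\dots,n\}:n-p\text{ is even}\}$. Let $p_*$ be the largest $p\in\Pn$ with $p<\kappa/4$. If there is none, put $p_*=1$ for odd $n$ and $p_*=0$ for even $n$. Set
\[
r_*=\frac\kappa4+\min_{p\in\Pn}\Big|p-\frac\kappa4\Big|.
\]

\begin{theorem}\label{thm:basis}
Fix $\kappa>0$, $\lambda\in\R$ and $n\ge2$.
\begin{itemize}
\item If $n$ is odd, $\mathsf S_n^{(\lambda)}$ has a basis of positive solutions if and only if $\lambda>(1-p_*^2)/2$.
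\item If $n$ is even, it has such a basis if and only if $\lambda>(1-r_*^2)/2$ and
\begin{equation}\label{eq:holes}
1-2\lambda\notin\{p^2+p'^2:\ p,p'\in\Pn,\ p<p'\le p_*,\ p^2+p'^2>p_*^2\}.
\end{equation}
\end{itemize}
\end{theorem}

For $\kappa\le8$ the two conditions reduce to $\lambda>0$ and $\lambda>-3/2$. For larger $\kappa$ the range grows, and it need not be an interval. For instance, when $n=4$ and $\kappa=20$, a positive basis exists exactly when $\lambda>-35/2$ and $\lambda\ne-19/2$.

The main idea is to read~\eqref{eq:BPZ} as a Neumann problem. The weighted flux of a solution through a face $\theta_j=\theta_{j+1}$ is again a solution, in $n-2$ variables. These maps are versions of the collision limits in~\cite{FK}. A maximum principle of Kato type~\cite{Kato} then carries positivity from $n-2$ points to $n$ points, for every $\kappa$. The estimates near the corners come from a first-order system of Knizhnik--Zamolodchikov type. Such a system was found for the chordal equations in~\cite{CHW}; we derive ours from Dunkl operators, in the spirit of~\cite{Mat}.

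\subsection{Conformal Ward identity}

Let $\mathsf S_n^{(\lambda;\nu)}$ be the space of $\LZ\in\mathsf S_n^{(\lambda)}$ with $\kappa\sum_j\partial_j\LZ=\nu\LZ$. Its positive elements are the partition functions of locally commuting $n$-radial $\mathrm{SLE}_\kappa$~\cite[Proposition~A.1]{HW}. Let $\mathsf D(\lambda,\nu)$ be the dimension of their span. Throughout, we write
\[
r^2=1-2\lambda,\qquad \nu_p=p\sqrt{p^2-r^2},\qquad r_c=\max\{2,\kappa/2-2\}.
\]
A condition on $r$, as opposed to $r^2$, presupposes $\lambda\le1/2$ and $r\ge0$.

\begin{theorem}\label{thm:cone}
Fix $\kappa>0$ and $n\ge2$. If $\nu\ne0$ or $n$ is odd, then $\mathsf S_n^{(\lambda;\nu)}$ is spanned by positive solutions. If $n$ is even and $\nu=0$, the following holds.
\begin{enumerate}
\item[(a)] If $r^2<r_*^2$, then $\mathsf D(\lambda,0)=\binom n{n/2}=\dim\mathsf S_n^{(\lambda;0)}$.
\item[(b)] If $r_*\le r\le r_c$, then $\mathsf D(\lambda,0)>0$. For all but finitely many such $r$, it is the number of sequences in $\{\pm1\}^n$ with sum zero whose partial sums have $\max-\min\le\lfloor\kappa/4-r/2\rfloor$.
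\item[(c)] If $r>r_c$, then $\mathsf D(\lambda,0)=\binom n{(n-r)/2}$ when $r\in\Pn$, and $\mathsf D(\lambda,0)=0$ otherwise.
\end{enumerate}
In particular, a locally commuting $n$-radial $\mathrm{SLE}_\kappa$ with parameters $(\lambda,\nu)$ exists if and only if either $\nu=\pm\nu_p$ for some $p\in\Pn$ with $p^2\ge1-2\lambda$, or
\[
n\text{ is even},\qquad\nu=0,\qquad\lambda\ge\min\Big\{-\frac32,\ \frac{(6-\kappa)(\kappa-2)}8\Big\}.
\]
\end{theorem}

For $n=6$ and $\kappa=32$, the generic value of $\mathsf D(\lambda,0)$ is $20$, $14$, $2$ and $0$ on $r<10$, $10<r<12$, $12<r<14$ and $r>14$ respectively.

We do not compute $\mathsf D$ at the finitely many exceptional points in (b), and we do not describe the extreme rays of the cone. Our constructions are analytic. They give the local SLE laws, but not global realizations like those of~\cite{HW} for $\kappa\le4$.

\paragraph*{Outline.} Section~\ref{sec:pre} studies solutions near the boundary of $\mathcal X_n$. Section~\ref{sec:pos} constructs positive solutions. Section~\ref{sec:cone} finds the obstructions to positivity and completes both proofs.

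\section{Preliminaries on the radial BPZ system}\label{sec:pre}

Fix
\[
k=\frac4\kappa,\qquad S(x)=|2\sin(x/2)|,\qquad c(x)=\frac12\cot(x/2),\qquad h(s)=\frac{s(s+2)}\kappa-\frac s2,\qquad \LR=\sum_j\partial_j.
\]
Note that $h(s)$ is an increasing function of $|s+1-\kappa/4|$, and that $h(s)-h(s-2)=ks-1$.

\subsection{Change of gauge}

For points $z_a$ with charges $\sigma_a$, put $\Lambda=\prod_{a<b}S(z_a-z_b)^{2\sigma_a\sigma_b/\kappa}\exp(\frac\mu\kappa\sum_a\sigma_az_a)$. If $\sigma_j=1$, then
\begin{equation}\label{eq:CG}
\frac\kappa2\partial_j^2\Lambda+\sum_{a\ne j}\Big(\cot\Big(\frac{z_a-z_j}2\Big)\partial_a-\frac{h(\sigma_a)}{2\sin^2(\frac{z_a-z_j}2)}\Big)\Lambda=\frac{\mu^2+1-(\sum_a\sigma_a)^2}{2\kappa}\Lambda .
\end{equation}
This standard identity follows from $\cot x\cot y+\cot y\cot z+\cot z\cot x=1$ for $x+y+z=0$. With $\LZ=F\prod_{i<j}S(\theta_i-\theta_j)^{2/\kappa}$, it turns~\eqref{eq:BPZ} into
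\begin{equation}\label{eq:F}
\partial_j^2F+k\sum_{\ell\ne j}c(\theta_j-\theta_\ell)(\partial_j-\partial_\ell)F=\frac{n^2-r^2}{\kappa^2}F,\qquad1\le j\le n.
\end{equation}
Let $V_n$ be the solution space of~\eqref{eq:F}, with $V_0=\R$, and let $V_n^\nu=\ker(\kappa\LR-\nu)$. We call $n$ the \emph{level}. A nonzero nonnegative solution is positive, by the strong maximum principle for the sum of the equations.

For $m$ points $\theta_j$ and one more point $y$ of charge $s$, put
\[
\LL_j^s=\partial_j^2+k\sum_{\ell\ne j}c(\theta_j-\theta_\ell)(\partial_j-\partial_\ell)+kc(\theta_j-y)(s\partial_j-\partial_y).
\]
For $W=\prod_jS(\theta_j-y)^{2(\sigma-s)/\kappa}$, the identity~\eqref{eq:CG} also gives
\begin{equation}\label{eq:conj}
\Big(\LL_j^s-\frac{(m+s)^2}{\kappa^2}+k\big(h(\sigma)-h(s)\big)c'(\theta_j-y)\Big)(WA)=W\Big(\LL_j^\sigma-\frac{(m+\sigma)^2}{\kappa^2}\Big)A .
\end{equation}

We use the following results, which are elementary for $n\le1$.

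\begin{lemma}[{\cite[Theorem~1.2, Corollary~4.8, Lemma~4.11]{HW}}]\label{lem:HW}
The square-free derivatives at any one point of $\mathcal X_n$ identify $V_n$ with $\R^{2^n}$. The operator $\kappa\LR$ on $V_n$ is annihilated by the polynomial of degree $n+1$
\[
Q_n(t)=t^{\mathbf 1\{n\text{ even}\}}\prod_{p\in\Pn}\big(t^2-p^2(p^2-r^2)\big).
\]
Its characteristic polynomial is obtained by raising the factor $p$ to the power $\binom n{(n-p)/2}$ and the factor $t$ to the power $\binom n{n/2}$. For even $n$ we have $\dim V_n^0=\binom n{n/2}$. In all other cases with $\nu=\pm\nu_p$ real, $\dim V_n^\nu=\binom n{(n-p)/2}$.
\end{lemma}

\subsection{A first-order system}

Put $\theta_{j+n}=\theta_j+2\pi$. The \emph{gap} $j$ lies between the points $j$ and $j+1$, and the \emph{face} $j$ is $\{\theta_j=\theta_{j+1}\}$. Fix a point $\theta^*$ of the closed chamber, and relabel cyclically so that its gap $n$ is positive. Write $\ell\sim j$ if $\ell\ne j$ and $\theta^*_\ell=\theta^*_j$. A maximal set of coinciding points is a \emph{cluster}. Near $\theta^*$, the system~\eqref{eq:F} has the form
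\begin{equation}\label{eq:local}
\partial_j^2F+k\sum_{\ell\sim j}\frac{\partial_jF-\partial_\ell F}{\theta_j-\theta_\ell}=\sum_ia_{ji}\partial_iF+a_jF .
\end{equation}
Its coefficients $a_{ji},a_j$ are analytic, and it is invariant under permutations within clusters.

Extend $F$ by this symmetry, and let $s_{j\ell}$ exchange two variables. The Dunkl operators
\[
T_j=\partial_j+k\sum_{\ell\sim j}\frac{1-s_{j\ell}}{\theta_j-\theta_\ell}
\]
commute~\cite{Dunkl}, and their sum is $\LR$. For $\beta\subset\{1,\dots,n\}$ put $\Psi_\beta=\prod_{j\in\beta}T_jF$. This is $\partial^\beta F$ plus square-free derivatives of lower order. So for $F\in V_n$, the value of $\Psi$ at an interior point can be prescribed.

Let $P_{j\ell}$ act on $\Psi$ by exchanging $j$ and $\ell$ in the index. For a cluster $J$ of size $s$, the matrix $\Omega_J=\sum_{a<b\in J}(1-P_{ab})$ is a direct sum of Laplacians of Johnson graphs. On the components with $|\beta\cap J|=i$, its eigenvalues are
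\begin{equation}\label{eq:Johnson}
j(s-j+1),\qquad 0\le j\le\min(i,s-i).
\end{equation}

\begin{lemma}\label{lem:KZ}
Let $F$ solve a system of the form~\eqref{eq:local}. There are analytic matrices $Y_j$, with $(Y_j)_{\beta\gamma}=0$ for $|\gamma|>|\beta|+1$, such that
\begin{equation}\label{eq:KZ}
\partial_j\Psi=\Big(Y_j+k\sum_{\ell\sim j}\frac{P_{j\ell}-1}{\theta_j-\theta_\ell}\Big)\Psi .
\end{equation}
Near $\theta^*$, the vector $\prod_{a<b,\,a\sim b}(\theta_b-\theta_a)^{2k}\,\nabla F$ is bounded. If every cluster has fewer than $\kappa/4$ points, then $F$ is bounded near $\theta^*$.
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:local} is $T_j^2F$. Moreover,
\[
T_j(fg)=fT_jg+(\partial_jf)g+k\sum_{\ell\sim j}\frac{f-s_{j\ell}f}{\theta_j-\theta_\ell}\,s_{j\ell}g .
\]
By induction on the degree, a monomial of degree $i$ in the $T_j$, applied to $F$, is a combination of the $\Psi_\gamma$ with $|\gamma|\le i$ and analytic coefficients. If the monomial is not square-free, only $|\gamma|<i$ occurs. So $T_j\Psi=Y_j\Psi$, which is~\eqref{eq:KZ}.

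Fix an interior point $\theta^0$ near $\theta^*$, and follow the segment $\theta+t(\theta^0-\theta)$, $0<t\le1$. Along it, the differences $x=\theta_b-\theta_a$ with $a<b$ and $a\sim b$ satisfy $-C\le\dot x/x\le1/t$, uniformly in $\theta$. The vector $\Phi=\prod x^{2k}\,\Psi$ solves $\dot\Phi=(k\sum(\dot x/x)(1+P_{ab})+O(1))\Phi$. Since $1+P_{ab}\ge0$, we get $|\Phi(t)|\le C|\Phi(1)|$. This proves the gradient bound.

Let $s$ be the largest cluster size, and suppose $\vartheta=ks<1$. Let $u_i$ be $t^{\vartheta i}$ times the norm of $(\Psi_\beta)_{|\beta|=i}$. By~\eqref{eq:Johnson}, $\sum_J\Omega_J\le is$ on these components. Hence $\dot u_i\ge-Ct^{-\vartheta}\sum_{i'}u_{i'}$. By Gronwall's lemma, $u_0=|F|$ is bounded.
\end{proof}

\subsection{Contractions and the maximum principle}

Near face $j$, write $\theta_j=y-\delta/2$ and $\theta_{j+1}=y+\delta/2$. The \emph{flux} of $F$ through this face is
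\[
\mathsf f=\lim_{\delta\to0}\delta^{2k}(\partial_j-\partial_{j+1})F .
\]

\begin{lemma}\label{lem:flux}
For a system of the form~\eqref{eq:local}, the flux exists on each open face. If it vanishes on all faces through $\theta^*$, then $F$ extends to a symmetric analytic function near $\theta^*$. For $F\in V_n$, the function
\[
\Gamma_jF=\mathsf f\prod_{\ell\ne j,j+1}S(\theta_\ell-y)^k
\]
does not depend on $y$. The map $\Gamma_j$ sends $V_n$ onto $V_{n-2}$ and commutes with $\LR$. The maps belonging to two disjoint pairs of points commute.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:KZ} at a point lying on face $j$ only, and write $P=P_{j,j+1}$. Then $\Phi=\delta^{2k}\Psi$ solves $\delta\partial_\delta\Phi=(k(1+P)+O(\delta))\Phi$. Its derivatives along the face are given by analytic matrices. Frobenius theory gives three facts.
\begin{itemize}
\item $\Phi$ converges, with its tangential derivatives, to a limit $\Phi^0=-P\Phi^0$, and $\delta\partial_\delta\Phi\to0$.
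\item Every antisymmetric vector is the limit of a solution of this ODE.
\item $\Phi^0=0$ exactly when $\Psi$ is analytic at $\delta=0$. In that case $\Psi$ is determined by its value at $\delta=0$, which is symmetric.
\end{itemize}
So $\mathsf f$ exists and $\delta^{2k}F\to0$. The independent components of $\Phi^0$ are $\Phi^0_{\beta\cup\{j\}}-\Phi^0_{\beta\cup\{j+1\}}=\partial^\beta\mathsf f$, where $j,j+1\notin\beta$.

If $\mathsf f=0$, then $F$ is therefore analytic and symmetric across the face. Take a complex ball around $\theta^*$, remove the diagonals, and divide by the permutations within clusters. The half-turns around the faces generate the fundamental group of this space. If all fluxes vanish, $F$ is thus single-valued there. It extends across each diagonal at some point, hence everywhere by Hartogs' theorem.

Now let $F\in V_n$. Subtract equations $j$ and $j+1$ of~\eqref{eq:F}, multiply by $\delta^{2k}$ and let $\delta\to0$. This gives $\partial_y\mathsf f+k\sum_\ell c(y-\theta_\ell)\mathsf f=0$, so $\Gamma_jF$ is independent of $y$. Applying $\delta^{2k}(\partial_j-\partial_{j+1})$ to any other equation $i$ gives
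\[
\big(\LL_i^2+k(1-2k)c'(\theta_i-y)\big)\mathsf f=\kappa^{-2}(n^2-r^2)\,\mathsf f,
\]
where the superscript $2$ is the charge. As $1-2k=h(0)-h(2)$, the identity~\eqref{eq:conj} shows $\Gamma_jF\in V_{n-2}$. The square-free derivatives of $\Gamma_jF$ at a point can be prescribed, so $\Gamma_j$ is onto. It commutes with rotations by its definition.

For two disjoint pairs with gaps $\delta,\delta'$, the system~\eqref{eq:KZ} shows that $(\delta\delta')^{2k}(\partial_j-\partial_{j+1})(\partial_i-\partial_{i+1})F$ is Lipschitz in $(\delta,\delta')$. So its two iterated limits agree.
\end{proof}

A \emph{contraction} is a composition of maps $\Gamma_j$. It is \emph{complete} if it ends at level $0$.

\begin{lemma}\label{lem:MP}
Let $\Sigma$ be an open simplex, $u\in C^2(\Sigma)$ and $X=\mathsf a\nabla u$, with $\mathsf a$ smooth and positive definite. Suppose $\dv X\le Mu$ for a continuous function $M\ge0$. Suppose $X$ is bounded on $\{u<0\}$. Suppose also that its outward normal component has a nonnegative limit at almost every point of $\partial\Sigma$ in the closure of this set. Then $\nabla u=0$ and $Mu=0$ on $\{u<0\}$. In particular, $u\ge0$ if $M>0$.
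\end{lemma}

\begin{proof}
Take a bounded smooth $\psi$ with $\psi=0$ on $[0,\infty)$ and $\psi'<0$ on $(-\infty,0)$. Then
\[
\dv(\psi(u)X)\le\psi'(u)X\cdot\nabla u+\psi(u)Mu,
\]
and both terms on the right are nonpositive. Integrate over homothetic simplices increasing to $\Sigma$. By Fatou's lemma, the boundary integrals have a nonnegative lower limit. So both terms vanish.
\end{proof}

Put $w=\prod_{i<j}S(\theta_i-\theta_j)^{2k}$. A \emph{slice} is a simplex on which $\sum\theta_j$ is constant. Summing~\eqref{eq:F}, and taking derivatives along a slice, we get
\begin{equation}\label{eq:slice}
w^{-1}\dv(w\nabla F)=\frac{n(n^2-r^2)}{\kappa^2}F-\frac1n\LR^2F .
\end{equation}
For $F\in V_n^\nu$ the right side is $M_n(\nu)F$, where $M_n(\nu)=(n^2(n^2-r^2)-\nu^2)/(n\kappa^2)$. By Lemma~\ref{lem:KZ}, $w\nabla F$ is bounded on the slice. Its outward component on face $j$ is a positive multiple of $\Gamma_jF$. Hence
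\begin{equation}\label{eq:MP}
F\in V_n^\nu,\quad M_n(\nu)>0,\quad\Gamma_jF\ge0\text{ for all }j\qquad\Longrightarrow\qquad F\ge0 .
\end{equation}
In particular, such an $F$ is zero if all $\Gamma_jF$ vanish. If $M_n(\nu)=0$ and all $\Gamma_jF$ vanish, then $F$ is constant on slices.

\subsection{Collapse of a cluster}\label{subsec:cluster}

Let $J$ be a set of $s$ consecutive points. Put $\theta_j=y+\delta\xi_j$ for $j\in J$, with $\xi$ strictly increasing. Keep the other points distinct and away from $y$, and write $\hat F=\delta^{h(s)}F$. By~\eqref{eq:KZ},
\begin{equation}\label{eq:ray}
\delta\partial_\delta\Psi=(-k\Omega_J+O(\delta))\Psi ,
\end{equation}
with coefficients analytic in all variables. So $\hat F$ is a convergent sum of terms $\delta^H\log^l(1/\delta)f$, with real $H$ and analytic $f$, and the sum can be differentiated termwise.

Consider the leading term. Its coefficient $f$ is homogeneous of degree $H-h(s)$ in $\xi$, and $f\ge0$ if $F\ge0$. Expanding~\eqref{eq:F} in $\delta$ gives
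\begin{equation}\label{eq:lead}
\big(\LL_i^s+k(H-h(s))c'(\theta_i-y)\big)f=\kappa^{-2}(n^2-r^2)f,\qquad i\notin J .
\end{equation}
If $s=n$, then $f$ solves~\eqref{eq:local} in $\xi$, with a single cluster and right side zero.

Let $s_*$ be the least minimizer of $h$ on $\{s,s-2,\dots\}\cap[0,\infty)$. Put $l_*=1$ if $s_*+2=\kappa/4\le s$, which is the case of two minimizers. Otherwise put $l_*=0$.

\begin{lemma}\label{lem:cluster}
\begin{enumerate}
\item[(a)] Let $\epsilon=\delta^H\log^l(1/\delta)$ and $j,j+1\in J$. If $\hat F/\epsilon\to f$, then $\widehat{\Gamma_jF}/\epsilon$ converges to a positive function times the flux of $f$ in $\xi$. In particular, bounds $O(\epsilon)$ and $o(\epsilon)$ pass to contractions inside $J$.
\item[(b)] The limit $\Pi F=\lim_{\delta\to0}\hat F/(\delta^{h(s_*)}\log^{l_*}(1/\delta))$ exists for every $F\in V_n$.
\item[(c)] No nonzero polynomial $Q$ of degree at most $s_*$ satisfies $\Pi\,Q(\LR)=0$ on $V_n$.
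\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\tilde\Psi_\beta=\delta^{|\beta|}\Psi_\beta$ solves a system~\eqref{eq:KZ} in $\xi$. Its coefficients stay analytic at $\delta=0$, because $(Y_j)_{\beta\gamma}=0$ for $|\gamma|>|\beta|+1$.

(a) The vector $\delta^{h(s)}\tilde\Psi/\epsilon$ converges for $\xi$ in compact sets. The flux is found by solving a Fuchsian ODE up to the face, so it depends continuously on this vector and on $\delta$. Up to a factor with a positive limit, the flux of $\hat F$ in $\xi$ is $\delta^{h(s)+1-ks}\Gamma_jF$. Finally $h(s)+1-ks=h(s-2)$.

(b) The equation for $\tilde\Psi$ in $\delta$ is Fuchsian. Its residue is block triangular with respect to $i=|\beta|$, and the diagonal blocks $i-k\Omega_J$ are symmetric. By~\eqref{eq:Johnson}, their eigenvalues have the form
\[
i-kj(s-j+1)=h(s-2j)-h(s)+(i-j),\qquad 0\le j\le\min(i,s/2).
\]
All are at least $h(s_*)-h(s)$, and this value occurs in at most $1+l_*$ blocks. So $\hat F=O(\delta^{h(s_*)}\log^{l_*}(1/\delta))$.

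(c) By (a) and the surjectivity of $\Gamma_j$, we may assume $s=s_*+2l_*$. Let $Q$ be monic of degree $i\le s_*$. Then $Q(\LR)F=i!\sum_{|\beta|=i}\Psi_\beta$, plus an analytic combination of components with $|\beta|<i$. Fix $\xi$ with $\sum\xi_j=0$.

If $l_*=0$, let $v$ be the indicator vector of $\{\beta\subset J:|\beta|=i\}$. Then $\Omega_Jv=0$, so~\eqref{eq:ray} has a solution $\Psi\to v$. For the corresponding $F$ we get $Q(\LR)F\to i!\binom si\ne0$.

If $l_*=1$, let $v_\beta=\sum_{j\in\beta}\xi_j$ for $\beta\subset J$ with $|\beta|=i+1$, and $v_\beta=0$ otherwise. Then $v\ne0$ and $k\Omega_Jv=ksv=v$. So~\eqref{eq:ray} has a solution $\Psi=\delta^{-1}(v+o(1))$. For this solution,
\[
\partial_\delta Q(\LR)F=\sum_{j\in J}\xi_jT_jQ(\LR)F\sim i!\,|v|^2/\delta .
\]
Thus $Q(\LR)F$ diverges logarithmically, and $\Pi\,Q(\LR)F\ne0$.
\end{proof}

\section{Positive solutions to the radial BPZ system}\label{sec:pos}

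A \emph{link pattern} is an $n$-periodic family of disjoint non-crossing pairs $(a,b)$ of integers, $a<b$, with no unmatched integer between the ends of a link. Let $\LP_{n,p}$ be the set of patterns with $p$ unmatched integers per period. A pattern is determined by its left ends, which can be chosen freely. So $\#\LP_{n,p}=\binom n{(n-p)/2}$.

A \emph{cup} is a link $(j,j+1)$. Removing cups one after another associates with $\alpha\in\LP_{n,p}$ a contraction $\Gamma_\alpha$ to level $p$. By Lemma~\ref{lem:flux}, the order of removal does not matter.

\subsection{Pure solutions}

\begin{proposition}\label{prop:pure}
Let $p\in\Pn$, $p^2\ge r^2$ and $\nu=\pm\nu_p$. Alternatively, let $n$ be even, $p=\nu=0$ and $r^2<4$. Put $K_n=V_n^\nu$, with one exception: if $r=p\ge2$ is even, let $K_n$ consist of the elements of $V_n^0$ whose contractions to level $p-2$ vanish.

Then $K_n$ has a basis $(F^\alpha)_{\alpha\in\LP_{n,p}}$ of positive solutions, all of whose contractions are nonnegative in levels $\ge p$. Every contraction of $G=\sum_\alpha F^\alpha$ to level $p$ is a positive multiple of $\exp(\frac\nu{p\kappa}\sum\theta_j)$, which is read as $1$ if $\nu=0$. In the exceptional case, $K_n=\LR^2\ker\LR^3$.
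\end{proposition}

\begin{proof}
For $n'>p$ with $n'-p$ even, we have $M_{n'}(\nu)=(n'^2-p^2)(n'^2+p^2-r^2)/(n'\kappa^2)>0$. The space $K_p$ is spanned by the stated exponential. This follows from Lemma~\ref{lem:HW}, or from $M_p(0)=0$ in the exceptional case. So the maps $\Gamma_\alpha$ define a linear map $K_n\to\R^{\LP_{n,p}}$. It is injective, by~\eqref{eq:MP} and induction on the level.

Put $b=\#\LP_{n,p}$. Outside the exceptional case, $\dim K_n=b$ by Lemma~\ref{lem:HW}. In the exceptional case let $E=\ker\LR^3$, the generalized kernel of $\LR$. By Lemma~\ref{lem:HW}, $\dim\LR E=2b$. Since $0$ is a simple root of $Q_{p-2}$, all contractions of $\LR E$ to level $p-2$ vanish. So both the kernel and the image of $\LR$ on $\LR E$ lie in $K_n$. Hence $2b\le2\dim K_n\le2b$, and $K_n=\LR^2E$.

The map is therefore bijective. Let $F^\alpha$ be the preimages of the coordinate vectors. Then $\Gamma_jF^\alpha$ is a positive multiple of a basis element at level $n-2$ if $(j,j+1)\in\alpha$, and it is zero otherwise. By~\eqref{eq:MP} and induction, $F^\alpha>0$.
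\end{proof}

\begin{lemma}\label{lem:compare}
Let $1\le n_0\le n$, with $n-n_0$ even and $n_0<\kappa/4$. Let $G\in V_n^\nu$, and suppose $M_{n'}(\nu)>0$ for $n'=n_0+2,\dots,n$. Suppose every contraction of $G$ to level $n_0$ is bounded below by a positive constant on each bounded set. Then $G>0$, and the following bounds hold on bounded sets for $F\in V_n$.
\begin{enumerate}
\item[(a)] $|F|\le CG$ if $(\LR^2+\omega^2)^iF=0$ for a real $\omega$, provided that $i=1$ when $\omega=\nu=0$.
\item[(b)] $F\ge-CG$ if $\nu=0$, and $\LR^2F$ and its contractions in levels $\ge n_0$ are nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $n_0$, all solutions are bounded on bounded sets, by Lemma~\ref{lem:KZ}. For $n>n_0$ we use induction on $n$. First, $G>0$ by~\eqref{eq:MP}. For large $C$, the fluxes of $CG\pm F$ in (a), and those of $CG+F$ in (b), are nonnegative.

For (a), use a further induction on $i$, which bounds $F'=(\LR^2+\omega^2)F$ by a multiple of $G$. Put $M=M_n(0)+\omega^2/n\ge M_n(\nu)$. For $u=CG\pm F$, equation~\eqref{eq:slice} gives
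\[
w^{-1}\dv(w\nabla u)=Mu-C(M-M_n(\nu))G\mp F'/n .
\]
Either $M>M_n(\nu)$ or $F'=0$. So the right side is at most $Mu$ for large $C$, and Lemma~\ref{lem:MP} applies. For (b), the function $u=CG+F$ satisfies $w^{-1}\dv(w\nabla u)\le M_n(0)u$, and the same lemma applies.
\end{proof}

\subsection{Coulomb gas integrals}

For the rest of this section, $\kappa>8$, $n=2N$ and $\LP_n=\LP_{n,0}$. Put
\[
\eta=4\pi/\kappa,\qquad q=e^{i\eta},\qquad[j]=\sin(j\eta)/\sin\eta,\qquad\zeta=2\cos(2\pi r/\kappa).
\]
The \emph{height} of a gap is the number of links that cover it, and the \emph{depth} of a pattern is its largest height. Some gap has height zero. Record left ends by $\uparrow$ and right ends by $\downarrow$. This identifies $\LP_n$ with the sequences in $\{\pm1\}^n$ of sum zero, and the depth with $\max-\min$ of the partial sums. A pattern of depth $N$ is a \emph{rainbow}. The two patterns of depth $1$ are \emph{unnested}.

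Let $\mathsf M_n$ be the vector space with basis $\LP_n$. Define $e_j:\mathsf M_n\to\mathsf M_{n-2}$ by joining the points $j$ and $j+1$, in the following sense.
\begin{itemize}
\item A link $(j,j+1)$ is removed, with factor $-[2]$.
\item A link $(j+1,j+n)$ is removed, with factor $\zeta$.
\item Otherwise the two links ending at $j$ and $j+1$ are concatenated, with factor $1$.
\end{itemize}
These are the caps of the affine Temperley--Lieb algebra. They do not increase the depth.

Give each link $\ell=(a,b)$ of one period a variable $u_\ell\in(\theta_a,\theta_b)$. Among the links nested inside $\ell$, count the ends to the left of $u_\ell$, and subtract twice the number of their variables to the left of $u_\ell$. Call the result $\chi_\ell$. Put $\Theta=\sum_\ell(\theta_a+\theta_b-2u_\ell)$ and
\begin{equation}\label{eq:int}
F_\alpha=F_\alpha^r=\mathsf b^{-N}\int\cos\Big(\frac{r\Theta}\kappa\Big)\prod_\ell\cos(\eta\chi_\ell)\prod_{\ell,j}S(u_\ell-\theta_j)^{-k}\prod_{\ell<\ell'}S(u_\ell-u_{\ell'})^{2k}\,du .
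\end{equation}
Here $\mathsf b=2(1-2k)B/[2]>0$, where $B$ is the beta function at $(1-k,1-k)$. We extend $\alpha\mapsto F_\alpha$ linearly to $\mathsf M_n$. Each nested link contributes $0$ or $\pm1$ to $\chi_\ell$. Hence
\begin{equation}\label{eq:weights}
\prod_\ell\cos(\eta\chi_\ell)>0\qquad\text{if $\alpha$ has depth less than }1+\kappa/8 .
\end{equation}
The next lemma is the radial form, for $\kappa>8$, of known calculations~\cite{Dub06,FK,Zha}.

\begin{lemma}\label{lem:int}
We have $F_\alpha\in V_n^0$ and $\Gamma_jF_\alpha=F_{e_j\alpha}$.
\end{lemma}

\begin{proof}
First, we show that $\prod\cos(\eta\chi_\ell)$ can be replaced by $\prod q^{\chi_\ell}$. Start the period at a gap of height zero. Record the order of the points and the variables by a word in the letters $\mathsf x$ and $\mathsf u$, of charges $1$ and $-2$. The rest of the integrand is symmetric in $u$, so only the total weight of each word matters.

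Let $I_\pm$ insert a letter $\mathsf u$ at every position, with weight $q^{\pm\chi}$, where $\chi$ is the charge to the left of that position. The weighted sum of words $\mathsf w$ of a pattern is built in two ways. Juxtaposing patterns concatenates the words. Adding an enclosing link sends $\mathsf w$ to $\mathsf x\,\frac12(I_++I_-)(\mathsf w)\,\mathsf x$.

It suffices to prove $I_+\mathsf w=I_-\mathsf w$ by induction. On words of total charge zero, $I_+-I_-$ obeys the Leibniz rule, which handles concatenation. Comparing the two orders of inserting two letters gives $I_-I_+=q^2I_+I_-$. So if $\mathsf v=I_+\mathsf w=I_-\mathsf w$, then
\[
(I_+-I_-)(\mathsf x\mathsf v\mathsf x)=\mathsf x\,(qI_+I_-\mathsf w-q^{-1}I_-I_+\mathsf w)\,\mathsf x=0 .
\]

\medbreak
Second, we check the equations. Use the weights $q^{\chi_\ell}$, and split the cosine into $e^{\pm ir\Theta/\kappa}$. In the gauge of~\eqref{eq:BPZ}, the integrand is then a branch of $\Lambda$ with charges $1$ and $-2$ and with $\mu=\pm ir$. The intervals can be lifted to disjoint arcs in the upper half-plane. Since $0<k<1$, these arcs can be replaced by Pochhammer loops. As $h(-2)=1$, the terms of~\eqref{eq:CG} that belong to the variables $u_\ell$ are total derivatives. So $F_\alpha\in V_n$. Rotation invariance is clear.

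\medbreak
Finally, we compute the flux. The gap $\delta$ enters through the factor $\phi_\delta(u)=S(u-\theta_j)^{-k}S(u-\theta_{j+1})^{-k}$ of each variable. Consider the three measures
\[
\phi_\delta\mathbf 1_{u<\theta_j}-\phi_0\mathbf 1_{u<y},\qquad\phi_\delta\mathbf 1_{\theta_j<u<\theta_{j+1}},\qquad\phi_\delta\mathbf 1_{u>\theta_{j+1}}-\phi_0\mathbf 1_{u>y}.
\]
After division by $\delta^{1-2k}$, they have bounded variation and concentrate at $y$. Their masses tend to $B'$, $B$ and $B'$. Here $B'=-B/[2]$ is the beta function continued to $(1-k,2k-1)$. Products of two such measures are $o(\delta^{1-2k})$.

So the flux is $\mathsf b$ times a sum over the choice of one variable, which is pinned at $y$. It carries weight $1$, $-[2]$ or $1$ according as it lies left of, inside or right of the pair. The pinned variable cancels the factor $\phi_0$ of every other variable, and it produces $\prod S(\theta_\ell-y)^{-k}$. A link passing over the pair contributes $1-[2]q+q^2=0$. For the links that end at the pair, there are the following cases.
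\begin{itemize}
\item A link $(j,j+1)$ gives $-[2]$.
\item A link $(j+1,j+n)$ can be pinned at either end. This adds $\pm2\pi$ to $\Theta$ and gives $\zeta$.
\item For links $(a,j)$ and $(j+1,b)$, the remaining variable runs over $(y,\theta_b)$ or $(\theta_a,y)$. The two terms add up to the link $(a,b)$.
\item Take links $(j,b)$ and $(j+1,b')$. Pinning the inner variable leaves the outer one on $(y,\theta_b)$, with an extra phase $q^{-1}$ on $(y,\theta_{b'})$. Pinning the outer variable gives $q-[2]=-q^{-1}$ times the inner integral over $(y,\theta_{b'})$. What remains is the link $(b',b)$. The mirror case is the same, with $q$ in place of $q^{-1}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Positivity at bounded depth}

Let $\LU_\alpha$ be the set of points of the closed chamber at which every link of $\alpha$ has positive length. Outside $\LU_\alpha$, the domain of integration in~\eqref{eq:int} is empty and $F_\alpha=0$.

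\begin{proposition}\label{prop:depth}
Let $d\ge1$ be an integer with $2d<\kappa/4$, and let $0\le r<\kappa/2-2d$. There is $c_*>0$ such that $F_\alpha^r\ge c_*F_\alpha^0>0$ on $\LU_\alpha$ for every $\alpha$ of depth at most $d$.
\end{proposition}

The proof uses the following description of $F_\alpha$ near the boundary.

\begin{lemma}\label{lem:factor}
Let $\alpha$ have depth at most $d$, where $2d<\kappa/4$. Then $F_\alpha^r$ is continuous on $\LU_\alpha$. Suppose points $\theta\in\LU_\alpha$ tend to $\theta^*$, and let $\gamma$ consist of the links of positive length at $\theta^*$. Then
\[
F_\alpha^r(\theta)/F_\alpha^0(\theta)\to F_\gamma^r(\theta^*)/F_\gamma^0(\theta^*).
\]
\end{lemma}

\begin{proof}
Call the links of $\gamma$ long and the others short. Fix the short variables and integrate the long ones. For a long variable $u$, consider
\[
\prod_jS(u-\theta_j)^{-k}\prod_{\ell\text{ short}}S(u-u_\ell)^{2k}.
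\]
For a short link $(a,b)$ we have $S(u-u_\ell)\le C\max\{S(u-\theta_a),S(u-\theta_b)\}$. So for a small fixed $\rho_0$, the product is at most $C\exp(k\int_0^{\rho_0}\mathsf n(\rho)\,d\rho/\rho)$. Here $\mathsf n(\rho)$ counts the links with exactly one end in $(u-\rho,u+\rho)$. Each such link covers an end of this interval, so $\mathsf n\le2d$. The product is thus at most $C\operatorname{dist}(u,\{\theta_j\})^{-2dk}$.

As $2dk<1$, the integrand in the long variables is uniformly integrable. With no short links, this proves continuity. In general, away from the points $\theta_j^*$, the factor of each short link tends to $1$ and its contributions to $\chi_\ell$ and $\Theta$ disappear. So the integral over the long variables tends to a fixed multiple of $F_\gamma^r(\theta^*)$, uniformly in the short variables. By~\eqref{eq:weights}, the remaining factors form a positive measure on the short variables. This measure does not depend on $r$, so its mass cancels in the ratio.
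\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
First, suppose all points coincide on the circle at a point of $\LU_\alpha$. Then $\alpha$ is a rainbow with $N\le d$, and each variable runs over the whole circle. After symmetrization, \eqref{eq:int} is a constant times Morris' integral~\cite{FoW}:
\[
\int_{[-\pi,\pi]^N}\prod_je^{\frac i2(a-b)t_j}|1+e^{it_j}|^{a+b}\prod_{i<j}S(t_i-t_j)^{2k}\frac{dt}{(2\pi)^N}=\prod_{j=0}^{N-1}\frac{\Gamma(1+a+b+jk)\Gamma(1+(j+1)k)}{\Gamma(1+a+jk)\Gamma(1+b+jk)\Gamma(1+k)} .
\]
The parameters are $a,b=-Nk\mp2r/\kappa$. At this point we therefore have
\[
\frac{F_\alpha^r}{F_\alpha^0}=\prod_{j=1}^N\frac{\Gamma(1-jk)^2}{\Gamma(1-jk+2r/\kappa)\Gamma(1-jk-2r/\kappa)}>0,
\]
because $r<\kappa/2-2N$. Let $c_*\le1$ be the least of these products over $0\le N\le d$.

\medbreak
Next, we argue by induction on $N$. Fix $\alpha$ and a gap of height zero. Let $J$ be a set of $s$ consecutive points that contains an end of this gap. Let $A^r$ be the restriction of $F_\alpha^r$ to the stratum where the points of $J$ coincide at $y=0$. It is a function of $m=n-s$ free points $0<\theta_1<\dots<\theta_m<2\pi$. We prove $A^r\ge c_*A^0$ by a second induction, on $m$. The case $m=0$ was just treated. The case $s=1$ gives the proposition, by continuity.

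Let $m\ge1$. We may assume that the stratum lies in $\LU_\alpha$, and then $s\le2d$. Fix $0<c_0<c_*$ and put $U=A^r-c_0A^0$. The closure of $\{U<0\}$ avoids the complement of $\LU_\alpha$, by Lemma~\ref{lem:factor} and the induction on $N$. It avoids $\theta_1=0$ and $\theta_m=2\pi$, by continuity and the induction on $m$.

So this closure meets only faces between two free points that do not form a cup. On such a face, $e_j$ acts with factor $1$. Indeed, the factor $\zeta$ occurs only when $j$ is the unique gap of height zero, which the choice of $J$ excludes. The flux computation in Lemma~\ref{lem:int} applies unchanged to $A^r$. Hence the flux of $U$ is a positive multiple of $F^r_{e_j\alpha}-c_0F^0_{e_j\alpha}$, which is nonnegative by the induction on $N$.

\medbreak
Finally, we apply the maximum principle. By~\eqref{eq:lead}, $\LL_j^sA^r=\kappa^{-2}(n^2-r^2)A^r$, where $\partial_y=-\sum_i\partial_i$. This is a system of the form~\eqref{eq:local}. Since $A^0\ge0$, we get $\LL_j^sU\le\kappa^{-2}(n^2-r^2)U$. Put
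\[
a_j=\sin^2(\theta_j/2),\qquad\rho=\prod_{i<j}S(\theta_i-\theta_j)^{2k}\prod_jS(\theta_j)^{k(s+2-m)-2}.
\]
The identity $(a_\ell-a_i)c(\theta_i-\theta_\ell)+a_\ell c(\theta_\ell)=-a_ic(\theta_i)$ gives
\[
\sum_ja_j\LL_j^s=\rho^{-1}\sum_j\partial_j\,\rho a_j\,\partial_j .
\]
Take $\sigma=\kappa/2-2-s$, so that $h(\sigma)=h(s)$, and let $W$ be as in~\eqref{eq:conj}. Then $\LL_j^sW=\kappa^{-2}(n^2-(m+\sigma)^2)W$. We have $s\le2d$, and $s\le2d-1$ if $m=1$, by parity. Hence $m+\sigma\ge\kappa/2-2d>r$.

The function $u=U/W$ and the field $X_j=\rho W^2a_j\partial_ju$ satisfy
\[
\dv X\le\kappa^{-2}\big((m+\sigma)^2-r^2\big)\Big(\sum_ja_j\Big)\rho W^2u .
\]
By Lemma~\ref{lem:KZ}, $X$ is bounded on $\{u<0\}$. On the relevant faces, its outward component is a positive multiple of the flux of $U$. Lemma~\ref{lem:MP} gives $U\ge0$. Letting $c_0\uparrow c_*$ completes both inductions.
\end{proof}

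\subsection{A dominating rotation-invariant solution}

\begin{proposition}\label{prop:dom}
Let $n$ be even and $2\le r<r_*$. Let $n_0$ be the largest element of $\Pn$ with $n_0\le r$. Then some $G\in V_n^0$ satisfies the hypotheses of Lemma~\ref{lem:compare}.
\end{proposition}

The proof rests on two lemmas about the maps $e_j$. Fix $\gamma\in\LP_{n-2}$, and mark the gap where the pair $j,j+1$ is to be inserted. The patterns that $e_j$ sends to a multiple of $\gamma$ arise as follows.
\begin{enumerate}
\item[(P1)] Insert a cup. The factor is $-[2]$.
\item[(P2)] If the gap is covered, cut the innermost covering link $(a,b)$ into $(a,j)$ and $(j+1,b)$. The factor is $1$.
\item[(P3)] Take a link $(b',b)$ on the right that borders the same region as the gap. Replace it by $(j,b)$ and $(j+1,b')$. Or do the mirror image of this on the left. The factor is $1$.
\item[(P4)] If the gap is not covered, add the link $(j+1,j+n)$. The factor is $\zeta$.
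\end{enumerate}
Let $\mathcal E_N=\{\pm2\cos N\eta\}$ if $[N]\ne0$, and $\mathcal E_N=\{2\cos(\pi j/N):j\in\mathbb Z\}$ otherwise. The values $\pm2\cos N\eta$ are familiar from~\cite{GL}.

\begin{lemma}\label{lem:alg}
Let $-1\le d\le N-2$, $\zeta\notin\mathcal E_N$ and $v\in\mathsf M_n$. If every $e_jv$ is supported on patterns of depth at most $d$, then so is $v$. In particular, if $\zeta\notin\mathcal E_1\cup\dots\cup\mathcal E_N$, then the $F_\alpha$ form a basis of $V_n^0$, and complete contractions determine the elements of $V_n^0$.
\end{lemma}

\begin{proof}
First we treat the rainbows. Let $v_g$ be the coefficient of the rainbow whose gap $g$ has height zero. If $N=1$, the equations $[2]v_g=\zeta v_{g+1}$ give $v=0$.

Let $N\ge2$. The coefficient in $e_jv$ of each rainbow $\gamma$ vanishes, since its depth is $N-1>d$. Let $x_i$ be the coefficient of $\uparrow^i\downarrow\uparrow^{N-i}\downarrow^{N-1}$, read from gap $g$. Thus $x_N=v_g$, and we put $x_{N+1}=0$. Marking the gap of height $i\ge1$ on the rising side of $\gamma$ gives $x_i-[2]x_{i+1}+x_{i+2}=0$. So $x_i=[N+1-i]v_g$, and likewise on the falling side.

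The pattern with $i=1$ is also obtained from the falling side, starting at gap $g+2$. Hence $[N]v_g=[N]v_{g+2}$. Marking the gap of height zero in $\gamma$ gives
\[
-[2][N]v_g+[N-1](v_g+v_{g+2})+\zeta v_{g+1}=0 .
\]
If $[N]\ne0$, this reads $\zeta v_{g+1}=2\cos(N\eta)v_g$. If $[N]=0$, it reads $\zeta v_{g+1}=\pm(v_g+v_{g+2})$. In both cases, $\zeta\notin\mathcal E_N$ forces all $v_g$ to vanish.

Next, let $\alpha$ have depth greater than $d$, and suppose it is not a rainbow. It has at least two valleys $\downarrow\uparrow$ per period. Choose one, at gap $j$, such that another valley has height zero. Then $\gamma=e_j\alpha$ has the same depth as $\alpha$, and $\alpha$ is its preimage (P2). The preimages (P1) and (P3) are at least as high at every gap, and higher at gap $j$. Downward induction on the sum of the heights gives $v(\alpha)=0$.

For the last claim take $d=-1$. Complete contractions are then injective on $\mathsf M_n$. Conclude by Lemma~\ref{lem:int} and $\dim V_n^0=\dim\mathsf M_n$.
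\end{proof}

A related positivity for planar diagrams was obtained in~\cite{BC}. In the next lemma we must allow $\zeta<0$.

\begin{lemma}\label{lem:tower}
Suppose $N\eta<\pi/2$, $|\zeta|<2\cos N\eta$ and $\zeta\ge-2\sin\eta$. Let $v\in\mathsf M_n$ be the vector whose complete contractions all equal $(-1)^N$. Then all coefficients of $v$ are positive.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:alg}, $v$ exists and is unique. So it is invariant under cyclic shifts, and $e_jv=-v'$, where $v'$ is the corresponding vector at level $n-2$. By induction, $v'>0$.

Let $\alpha$ have a cup at $j$, and let $\gamma$ be $\alpha$ without this cup. Then
\begin{equation}\label{eq:rec}
[2]v(\alpha)=v'(\gamma)+\sum_{\alpha'}v(\alpha')+\zeta v(\alpha'').
\end{equation}
Here $\alpha'$ runs over the preimages (P2) and (P3). The preimage $\alpha''$ is (P4), and this term is absent if the cup is nested in another link.

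The \emph{size} of a link $(a,b)$ is $(b-a+1)/2$. Let $\hk(\alpha)=\prod_\ell1/[\text{size of }\ell]>0$, the $q$-hook-length product. We claim that $[2]\hk(\alpha)=\sum_{\alpha'}\hk(\alpha')$ when the cup is nested.

Let $R_0=1$, and let $R_i-1$ be the total size of the first $i$ siblings to the right of the cup. Let $R$ be the last of these numbers, and define $L$ in the same way on the left. The ratio $\hk(\alpha')/\hk(\alpha)$ equals
\[
\frac{[L+R]}{[L][R]}=\sin\eta\,(\cot L\eta+\cot R\eta)\qquad\text{or}\qquad\frac{[R_i-R_{i-1}]}{[R_{i-1}][R_i]}=\sin\eta\,(\cot R_{i-1}\eta-\cot R_i\eta),
\]
for (P2) and for the $i$th preimage (P3) on the right respectively. The sum over all preimages telescopes to $2\cos\eta=[2]$.

By~\eqref{eq:rec}, $\tilde v=v/\hk$ is therefore strictly larger at $\alpha$ than an average of its values at the $\alpha'$. This has two consequences.
\begin{itemize}
\item The minimum of $\tilde v$ is its value $v_0$ at the unnested patterns.
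\item Among the patterns with a given link of size $N$, the minimum is attained at $E=\,\uparrow(\uparrow\downarrow)^{N-1}\downarrow$. Indeed, at a cup of height at least $3$, all the $\alpha'$ keep that link.
\end{itemize}

Now apply~\eqref{eq:rec} to an unnested $\alpha$. For $N=1$ it gives $([2]-\zeta)v_0=1$. For $N\ge2$, the pattern $\alpha''$ is a shift of $E$, and $\hk(E)=1/[N]$. For each $1\le i\le N-1$ there are two preimages (P3), with $\hk=1/([i][i+1])$. The two with $i=N-1$ contain a link of size $N$, so $\tilde v\ge\tilde v(E)$ there. Together with $\alpha''$, they contribute at least
\[
\Big(\frac2{[N-1]}+\zeta\Big)\frac{\tilde v(E)}{[N]}\ge\Big(\frac2{[N-1]}+\zeta\Big)\frac{v_0}{[N]},
\]
because $2/[N-1]\ge2\sin\eta\ge-\zeta$. Since $\sum_{i<N}1/([i][i+1])=[N-1]/[N]$, we obtain
\[
(2\cos N\eta-\zeta)\,v_0\ge[N]\,v'(\gamma)>0 .
\]
So $v_0>0$, and hence $v>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
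From $n_0\le r<r_*\le\kappa/4+|n_0-\kappa/4|$ we get $n_0<\kappa/4$ and $r<\kappa/2-n_0$. In particular $\kappa>8$. Also $M_{n'}(0)>0$ for $n'=n_0+2,\dots,n$. If $r=n_0$, take $G$ from Proposition~\ref{prop:pure}.

Let $r>n_0$. At level $n_0$, Proposition~\ref{prop:depth} applies to all patterns, with $d=n_0/2$. The sets $\LU_\alpha$ are open and cover the closed chamber: a point whose gap $j$ is positive lies in $\LU_\alpha$ for the rainbow with its cup at $j$. By compactness, every combination of all the $F_\alpha$ with positive coefficients is bounded below by a positive constant. If $n=n_0$, we are done.

If $n>n_0$, then $r<n_0+2$. This and $n_0<r<\kappa/2-n_0$ give the hypotheses of Lemma~\ref{lem:tower} at level $n_0$. Let $v$ be the vector of that lemma. By Lemma~\ref{lem:alg} and~\eqref{eq:MP}, complete contractions are injective on $V_n^0$. By counting dimensions, they are bijective onto $\R^{\LP_n}$. Let $G\in V_n^0$ have all its complete contractions equal to $(-1)^{n_0/2}$. Then every contraction of $G$ to level $n_0$ equals $F_v$.
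\end{proof}

\section{Analysis of the positive cone}\label{sec:cone}

In this section $\kappa>0$ is again arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The conditions are sufficient by Lemma~\ref{lem:suff} and necessary by Lemma~\ref{lem:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Proposition~\ref{prop:pure} covers $\nu\ne0$, odd $n$, and part (a) for $r^2<4$. For $2\le r<r_*$, Proposition~\ref{prop:dom} and Lemma~\ref{lem:compare} show that $F+CG>0$ for every $F\in V_n^0$ and large $C$. This completes (a). Parts (b) and (c) are Lemmas~\ref{lem:stairs} and~\ref{lem:beyond}. The last statement follows, since $(1-r_c^2)/2=\min\{-3/2,(6-\kappa)(\kappa-2)/8\}$.
\end{proof}

\subsection{The obstruction from one curve}

\begin{lemma}\label{lem:one}
Let $F\in V_n$ be positive, and collapse all points except $\theta_i$. Write the leading exponent of $\hat F$ as $H=h(\varrho-1)$ with $\varrho\ge\kappa/4$. Then $r^2\le\varrho^2$. If equality holds, the leading coefficient is rotation-invariant.
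\end{lemma}

\begin{proof}
Such a $\varrho$ exists by Lemma~\ref{lem:cluster}(b). Put $\sigma=\varrho-1$, and fix $\xi$ at which the leading coefficient $f$ is not identically zero. By~\eqref{eq:lead} and~\eqref{eq:conj}, $f=Wg$ with $g\ge0$ and $\LL_i^\sigma g=\kappa^{-2}(\varrho^2-r^2)g$.

Use the coordinates $x=\theta_i-y\in(0,2\pi)$ and $a=(\theta_i+\sigma y)/\varrho$. The diffusion generated by $\frac\kappa2\LL_i^\sigma$ is
\[
dx=\sqrt\kappa\,dB_t+\varrho\cot(x/2)\,dt,\qquad da=\sqrt\kappa\,dB_t/\varrho,
\]
where $B_t$ is a Brownian motion. Since $\varrho\ge\kappa/4$, the process $x$ never reaches $0$ or $2\pi$, and it is positive recurrent.

Start at $x_0$. Let $\tau$ be the first return to $x_0$ after a visit to a fixed other point. Then $\mathbb E\tau<\infty$, so $Y=a_\tau-a_0$ has mean zero. Also $Y=-\int_0^\tau\cot(x_t/2)\,dt$, whose law is not supported on a lattice.

Suppose $r^2\ge\varrho^2$. The process $e^{(r^2-\varrho^2)t/(2\kappa)}g(x_t,a_t)$ is a nonnegative local martingale. Therefore
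\[
g(x_0,a)\ge\mathbb E\big[e^{(r^2-\varrho^2)\tau/(2\kappa)}g(x_0,a+Y)\big]\ge\mathbb E\,g(x_0,a+Y).
\]
Along the random walk with steps $Y$, the function $g(x_0,\cdot)$ is thus a nonnegative supermartingale, and it converges. This walk is recurrent and dense in $\R$, so $g(x_0,\cdot)$ is constant. If $r^2>\varrho^2$, the first inequality forces the constant to be zero for every $x_0$. This is a contradiction.
\end{proof}

Suppose now that $n$ is even, $F\in V_n^0$ is positive, and $t\in\Pn$ satisfies $\kappa/2-r<t<r$. For every $i$, Lemma~\ref{lem:one} gives $H\ge h(r-1)>h(t-1)$. By Lemma~\ref{lem:cluster}(a),
\begin{equation}\label{eq:edge}
\text{each contraction of $F$ to level $t$ tends to $0$ when all its points but one collapse.}
\end{equation}
For $t=2$ this says that the contraction is zero.

\subsection{Rotation-invariant solutions}

\begin{lemma}\label{lem:beyond}
Theorem~\ref{thm:cone}(c) holds.
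\end{lemma}

\begin{proof}
Let $r>r_c$ and let $F\in V_n^0$ be positive. Then~\eqref{eq:edge} holds for all $t\in\Pn$ with $t<r$. We show by induction on $t$ that all contractions $F'$ of $F$ to these levels vanish. This is known for $t=2$.

For $t\ge4$, the fluxes of $F'$ vanish. By Lemma~\ref{lem:flux}, $F'$ is analytic near $\theta=0$. By~\eqref{eq:edge}, $F'(0)=0$. Its vector $\Psi$ is analytic too, and it solves~\eqref{eq:ray} with $\Omega_J\ge0$. If $F'\ne0$, this forces $\Psi(0)$ to be a nonzero vector in $\ker\Omega_J$. So $\Psi_\beta(0)$ depends only on $|\beta|$. Now $\LR^iF'(0)=0$ for all $i\ge0$, and $\LR^iF'=i!\sum_{|\beta|=i}\Psi_\beta$ up to components of lower degree. Hence $\Psi(0)=0$, and so $F'=0$.

If $r\notin\Pn$, then~\eqref{eq:MP} at the levels above $r$ gives $F=0$, which is impossible. If $r\in\Pn$, we have shown that $F\in K_n$. Proposition~\ref{prop:pure} then gives the dimension.
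\end{proof}

\begin{lemma}\label{lem:stairs}
Theorem~\ref{thm:cone}(b) holds.
\end{lemma}

\begin{proof}
If $\kappa\le8$, the interval is the single point $r=2$, and Proposition~\ref{prop:pure} gives a positive solution. Let $\kappa>8$, and let $\alpha$ be unnested. By Proposition~\ref{prop:depth}, $F_\alpha^r>0$ for $r<r_c$. So $F_\alpha^{r_c}\ge0$. It is not zero, since $F_\alpha^r/F_\alpha^0\to1$ when all links shrink. Hence $\mathsf D>0$ on the whole interval.

Now exclude the finitely many $r$ with $r=r_*$, with $\kappa/4-r/2\in\mathbb Z$, or with $\zeta\in\mathcal E_1\cup\dots\cup\mathcal E_N$. Put $d=\lfloor\kappa/4-r/2\rfloor\ge1$. Then $2d<\kappa/2-r<\kappa/4$. The $F_\alpha$ of depth at most $d$ are positive by Proposition~\ref{prop:depth}, and linearly independent by Lemma~\ref{lem:alg}. This gives the lower bound on $\mathsf D$.

For the upper bound, let $F_v$ be positive, where $v\in\mathsf M_n$. Put $t=2d+2$, the least even integer above $\kappa/2-r$. Since $r>r_*$, some element of $\Pn$ lies in $(\kappa/2-r,r)$. So $t\le n$ and $t<r$, and~\eqref{eq:edge} applies. Adding $t-2<\kappa/2-r$ and $t<r$ gives $t-1<\kappa/4$.

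Work at level $t$, with $t-1$ points at $0$ and one point at $x\in(0,2\pi)$. Since $(t-1)k<1$, all the integrals~\eqref{eq:int} are continuous up to this configuration. They vanish there, except for the two rainbows whose cup is at a gap adjacent to $x$. Call their values $R_1(x)$ and $R_2(x)$.

These values are entire in $r$, and their weights are positive by~\eqref{eq:weights}. Take $r=i\mu$ with $\mu\to\infty$. The range of $\Theta$ gives
\[
\frac\kappa\mu\log R_1(x)\to x+\pi(t-2),\qquad\frac\kappa\mu\log R_2(x)\to2\pi-x+\pi(t-2).
\]
So for fixed $x\ne x'$, the entire function $R_1(x)R_2(x')-R_1(x')R_2(x)$ of $r$ is not identically zero. Exclude its finitely many zeros in $[r_*,r_c]$, for each of the finitely many possible $t$.

By~\eqref{eq:edge}, no contraction of $v$ to level $t$ then contains a rainbow. So all these contractions are supported on depth at most $d$. Applying Lemma~\ref{lem:alg} at the levels $t+2,\dots,n$ shows the same for $v$.
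\end{proof}

\subsection{Positive bases}

The roots of $Q_n$ are real or purely imaginary. The real nonzero roots are simple. The nonzero imaginary roots have multiplicity at most two. They have multiplicity two exactly when $r^2=p^2+p'^2$ for distinct $p,p'\in\Pn$.

\begin{lemma}\label{lem:suff}
Under the conditions of Theorem~\ref{thm:basis}, positive solutions span $V_n$.
\end{lemma}

\begin{proof}
If $r^2<(\min\Pn)^2$, all roots of $Q_n$ are real and simple, and Proposition~\ref{prop:pure} applies. Otherwise $1\le p_*<\kappa/4$. The same proposition handles the real nonzero roots. It remains to treat the generalized eigenspaces of the imaginary roots, including zero. Let $a$ be the mean of the $\theta_j$. The elements of these spaces grow at most quadratically in $a$ under rotation. There are three cases.
\begin{itemize}
\item Case 1: $r<p_*$. Let $G^\pm$ be the sums in Proposition~\ref{prop:pure} for $\nu=\pm\nu_{p_*}\ne0$. Apply Lemma~\ref{lem:compare}(a) to each of them, with $n_0=p_*$. Since $G^++G^-$ grows exponentially in $|a|$, every $F$ under consideration satisfies $|F|\le C(G^++G^-)$ on all of $\mathcal X_n$. So $F$ is a difference of positive solutions.

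\item Case 2: $n$ is even and $p_*<r<r_*$. If $p_*<n$, then $r_*\le p_*+2$. So by~\eqref{eq:holes}, all roots of $Q_n$ are simple. Every $F$ under consideration is then a sum of solutions of $(\LR^2+\omega^2)F=0$, which stay bounded under rotation. With $G$ from Proposition~\ref{prop:dom}, Lemma~\ref{lem:compare}(a) gives $|F|\le CG$ on all of $\mathcal X_n$.

\item Case 3: $n$ is even and $r=p_*$. Take $G=\sum F^\alpha$ from Proposition~\ref{prop:pure}. Consider the $F\in\ker\LR^3$ for which $\LR^2F$ is a combination of all the $F^\alpha$ with positive coefficients. They form a nonempty open subset of $\ker\LR^3$. On the slice $a=0$, Lemma~\ref{lem:compare} gives $F\ge-CG$ and $|\LR F|\le CG$. Rotation by $a$ sends $F$ to $F+a\LR F+\frac12a^2\LR^2F$. So $F+C'G\ge\epsilon(1+a^2)G$ everywhere, for some $C',\epsilon>0$. Hence positive solutions span $\ker\LR^3$. The solutions belonging to the other imaginary roots are $O((1+|a|)G)$ by Lemma~\ref{lem:compare}(a). So they are dominated by $F+C'G$.\qedhere
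\end{itemize}
\end{proof}

\begin{lemma}\label{lem:nec}
If positive solutions span $V_n$, then the conditions of Theorem~\ref{thm:basis} hold.
\end{lemma}

\begin{proof}
First, let $n$ be even, and collapse $n-1$ points. Then $s_*\ge1$ and $h(s_*)=h(r_*-1)$. Suppose $r\ge r_*$, and let $F$ be positive. By Lemma~\ref{lem:one}, $\Pi F$ is zero or rotation-invariant. So $\Pi\LR=0$ on $V_n$, which contradicts Lemma~\ref{lem:cluster}(c). Hence $r^2<r_*^2$.

\medbreak
Next, let $n$ have either parity, and collapse all $n$ points. Then $s_*=p_*$, and $\Pi F$ is a function of $(\xi,y)$ with $\Pi\LR=\partial_y\Pi$. We claim that $\Pi F=0$ whenever all contractions of $F$ to level $p_*$ vanish. This is trivial if $p_*=n$.

Otherwise put $t=p_*+2\ge\kappa/4$. It suffices to prove $\hat F=O(\delta^{h(t)})$, which we do by induction on $n\ge t$. For $n=t$, all fluxes vanish, so $F$ is analytic by Lemma~\ref{lem:flux}. For $n>t$, suppose the leading term of $\hat F$ is of larger order than $\delta^{h(t)}$. By Lemma~\ref{lem:cluster}(a) and induction, its coefficient has zero flux. It is therefore analytic at $\xi=0$, by Lemma~\ref{lem:flux}. But it is homogeneous of degree at most $h(t)-h(n)<0$. This contradiction proves the claim.

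By Lemma~\ref{lem:HW}, the claim applies to $Q_{p_*}(\kappa\LR)F$ for every $F\in V_n$. Together with Lemma~\ref{lem:cluster}(c), this shows that $Q_{p_*}$ is the minimal polynomial of $\kappa\partial_y$ on $\Pi V_n$. By assumption, $\Pi V_n$ is spanned by nonnegative functions.

\medbreak
Finally, suppose that $n$ is odd and $r\ge p_*$, or that $n$ is even and $r>p_*$. All roots of $Q_{p_*}$ are then imaginary, with multiplicity at most two. For fixed $\xi$, an element of $\Pi V_n$ has the form $yA_1(y)+A_0(y)$, where $A_0$ and $A_1$ are trigonometric sums. If it is nonnegative, then letting $y\to\pm\infty$ gives $A_1=0$. So all roots are simple. Moreover, $0$ is a root, because a nonnegative trigonometric sum without constant term vanishes.

For odd $n$ this is impossible, since $0$ is never a simple root of $Q_{p_*}$. Hence $r^2<p_*^2$. For even $n$, simplicity of the roots is exactly~\eqref{eq:holes}.
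\end{proof}

\end{document}
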